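\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bv}{\boldsymbol b}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\zero}{\boldsymbol 0}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Asymptotic enumeration of orientations with given out-degrees
under a condition on effective resistance}
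\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an asymptotic expansion for the number of orientations of a connected
graph with prescribed out-degrees. The only condition concerns the largest
effective resistance $\rho$ in the graph, for conductances taken from a corrected
Bradley--Terry model. After $K$ terms, the error in the logarithm is at most
$n(CK\rho)^K$ whenever this quantity is at most~$1$. This yields an asymptotic
formula for $\rho\le c/\log n$. For this expansion, both the range and the error
term are best possible apart from the constants. In particular, the degree bound
$n^{1/3+\eps}$ in a theorem of Isaev, Iyer and McKay can be lowered to $C\log n$,
with the ratios of the merits only required to be bounded. We also count
tournaments whose scores lie close to the boundary given by Landau's inequalities.
\end{abstract}

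\section{Introduction}\label{s:intro}

Let $G$ be a connected graph on $n\ge2$ vertices $1,\ldots,n$, with degrees
$d_1,\ldots,d_n$. Multiple edges are allowed, but loops are not. Directing every
edge produces an \textit{orientation} of~$G$. If its out-degrees are
$s_1,\ldots,s_n$, then its \textit{imbalance sequence} $\bv$ has entries
$b_j=2s_j-d_j$. Given nonnegative integers $s_j$ with sum $\abs{E(G)}$, we write
$N(G,\bv)$ for the number of orientations with these out-degrees. Our aim is to
estimate $N(G,\bv)$ within a factor $1+o(1)$, without separate assumptions on the
degrees, the expansion or the imbalances.

In the \textit{Bradley--Terry model} \cite{Zermelo,BT} with merits
$e^{\beta_1},\ldots,e^{\beta_n}$, the edges are oriented independently, and the
edge $jk$ leaves $j$ with probability
$\lambda_{jk}:=e^{\beta_j}/(e^{\beta_j}+e^{\beta_k})$. Every orientation counted by
$N(G,\bv)$ has probability $e^{-\Phi(\bb)}$, where
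\[
 \Phi(\bb):=\sum_{jk\in G}\log\bigl(e^{\beta_j}+e^{\beta_k}\bigr)-\sum_{j=1}^n s_j\beta_j .
\]
The stationary points of $\Phi$ are the solutions of the \textit{balance equations}
\begin{equation}\label{balance}
 \sum_{k:jk\in G}\lambda_{jk}=s_j\qquad(1\le j\le n).
\end{equation}

The problem was first studied for tournaments. Following estimates of
Spencer~\cite{Spencer}, asymptotic formulas were found by McKay~\cite{McKay} for
regular tournaments and by McKay and Wang~\cite{MW} for nearly regular scores.
Isaev, Iyer and McKay~\cite{IIM} treated simple graphs of maximum degree
$\Delta\ge n^{1/3+\eps}$ whose Cheeger constant
$h(G):=\min_{1\le\abs U\le n/2}\abs{\partial U}/\abs U$ is at least $\gamma\Delta$.
They require a solution of~\eqref{balance} with
$e^{\abs{\beta_j-\beta_k}}\le1+\alpha$ on all edges, where
\begin{equation}\label{old}
 \alpha=O(1)\quad\text{and}\quad \alpha^2\,\frac n\Delta\log\frac{2n}\Delta=o(\log n).
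\end{equation}
Condition~\eqref{old} limits the cancellation in the underlying Cauchy integral.
There is no such difficulty when $\bv=\zero$. In that case Isaev, McKay and
Zhang~\cite{IMZ} obtained a full expansion for $h(G)\ge\gamma\Delta$ and
$\Delta\gg\log^8n$, and suggested that $\Delta\gg\log^2n$ should be enough.
Isaev~\cite{Isaev} extended their bound on cumulant series to complex functions.
Isaev and McKay~\cite{IM} used this to count factors of dense graphs that are far
from bipartite. For expansions of real Laplace integrals in high dimension,
see~\cite{SM,KK}.

Give the edge $jk$ the conductance $w_{jk}:=\lambda_{jk}\lambda_{kj}$. The
Laplacian matrix of this network is $L=\nabla^2\Phi(\bb)$. Let $L^+$ be its
pseudoinverse, let $\mu$ be its least nonzero eigenvalue, and let $\kappa$ be the
sum over all spanning trees of the product of their conductances. The
\textit{effective resistances} and their maximum are
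\[
 R_{jk}:=(\ee_j-\ee_k)\T L^+(\ee_j-\ee_k),\qquad
 \rho=\rho(\bb):=\max_{1\le j,k\le n}R_{jk}.
\]
Note that $\rho\le2/\mu$.

A \textit{diagram} consists of $q\ge1$ labelled \textit{nodes}, the $i$th of which
carries $p_i\ge3$ labelled points, and a partition of all the points into pairs
called \textit{lines}. We view it as a multigraph. Its \textit{order} is the number
of lines minus the number of nodes. Let $F$ be analytic near $\zz$, with
$\nabla^2F(\zz)$ invertible. To find the \textit{value} of a diagram, put the tensor
$\nabla^{p_i}F(\zz)$ at the $i$th node and the matrix $-(\nabla^2F(\zz))^{-1}$ on
each line, sum over one index for each point, and divide by $q!\,p_1!\cdots p_q!$.
For $r\ge1$ define
\begin{equation}\label{defs}
\begin{split}
 \omega_r[F](\zz)&:=\text{the total value of the connected diagrams of order $r$},\\
 \psi_r[F](\zz)&:=\text{the total value of the connected bridgeless diagrams of order $r$},\\
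 \omega_0[F](\zz)&:=\psi_0[F](\zz):=-\tfrac12\log\det\bigl(2\pi\nabla^2F(\zz)\bigr),\\
 \Gamma_K^t[F]&:=F+\sum_{r=0}^{K-1}t^{r+1}\psi_r[F].
\end{split}
\end{equation}
We omit $t$ if $t=1$, and we omit $[F]$ if $F=\Phi$. In the latter case we fix
$\beta_n=0$ to make the Hessian invertible, and extend the resulting functions so
that they are invariant under adding a constant to all the $\beta_j$. By the
Matrix-Tree Theorem, $e^{\psi_0}=(2\pi)^{-(n-1)/2}\kappa^{-1/2}$. For edges $e=jk$
and $f=j'k'$, put $a_e=w_{jk}(\lambda_{kj}-\lambda_{jk})$ and
$Y_{ef}=(\ee_j-\ee_k)\T L^+(\ee_{j'}-\ee_{k'})$. Then, for example,
\[
 \psi_1=\frac18\sum_e w_e(1-6w_e)R_e^2-\frac1{12}\sum_{e,f}a_ea_fY_{ef}^3,\qquad
 \omega_1=\psi_1-\frac18\sum_{e,f}a_ea_fR_eR_fY_{ef}.
\]

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $K\ge1$, let
$\bb\in\R^n$ be a stationary point of\/ $\Gamma_K$, and suppose that
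\[
 \eta:=n\bigl(CK\rho(\bb)\bigr)^K\le1 .
\]
Then $\abs{\log N(G,\bv)-\Gamma_K(\bb)}\le\eta$. In particular,
\[
 N(G,\bv)=(2\pi)^{-(n-1)/2}\kappa^{-1/2}
 \exp\Bigl(\Phi(\bb)+\sum_{r=1}^{K-1}\psi_r(\bb)+O(\eta)\Bigr).
\]
\end{theorem}

If $K=\lceil2\log n\rceil$ and $\rho\le c/\log n$ for a small constant $c$, then
$\eta\le1/n$. We show in Section~\ref{s:sharp} that no truncation need give an
asymptotic formula when $\rho\log n$ is a large constant. We also show that the
error term is attained for odd $K$, apart from the value of $C$, and that the
maximum defining $\rho$ cannot be restricted to edges. We do not know whether the
inequality in Theorem~\ref{t:main} remains true when $\eta>1$.

The equation $\nabla\Gamma_K=\zero$ is a corrected form of~\eqref{balance}. For
$K=1$ it defines the bias-reduced estimator of Firth~\cite{Firth}, and in general
$\Gamma_K$ is a truncation of what physicists call the effective
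action~\cite{Jackiw}. Theorem~\ref{t:main} does not assert that a suitable
stationary point exists. The remaining results of this section have no such
hypothesis. The first uses the ordinary Bradley--Terry parameters.

\begin{theorem}\label{t:BT}
There is an absolute constant $C$ with the following property. Let $\bb$
solve~\eqref{balance}, let $K\ge1$, and put
$\xi:=K\rho+\min\{\mu^{-1}\log n,\ \rho\sqrt n\}$. If $C\xi\le1$, then
\begin{equation}\label{BTformula}
 \Bigl|\log N(G,\bv)-\Phi(\bb)-\sum_{r=0}^{K-1}\omega_r(\bb)\Bigr|\le n(C\xi)^K .
\end{equation}
\end{theorem}

Thus an asymptotic formula holds as soon as $\mu$ is a large multiple of $\log n$.
Under the assumptions of~\cite{IIM}, the choice $K=3$ gives the error
$O(n\Delta^{-3}\log^3n)$. Those assumptions can now be weakened as follows.

\begin{corollary}\label{c:expander}
For all $\gamma,B>0$ there is a constant $C'$ with the following property. Suppose
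that $\Delta\ge C'\log n$, that $h(G)\ge\gamma\Delta$, and that~\eqref{balance} has
a solution with $\abs{\beta_j-\beta_k}\le B$ for $jk\in G$. Then the left side
of~\eqref{BTformula} is at most $e^{-\Delta/C'}$ for $K=\lfloor c\mu\rfloor$, where
$c>0$ is a small absolute constant. If $G$ is simple, such a solution exists, with
$B$ depending only on $\gamma$, whenever
$\norm{\bv}_\infty\le h(G)/(2\log\frac{2n}\Delta)$.
\end{corollary}

If $\bv=\zero$, then $\Phi$ and all the $\psi_r$ are even functions, so $\zero$ is
a stationary point. Theorem~\ref{t:main} therefore has the following consequence,
which includes the range suggested in~\cite{IMZ}.

\begin{corollary}\label{c:euler}
If all the degrees of $G$ are even and $\eta=n(CK\rho(\zero))^K\le1$, then $G$ has
$\exp(\Gamma_K(\zero)+O(\eta))$ Eulerian orientations.
\end{corollary}

For tournaments, bounded ratios of merits force the $k$th of Landau's inequalities
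to hold with slack $\Omega(k(n-k))$. We need much less.

\begin{theorem}\label{t:tourn}
There is an absolute constant $C$ with the following property. Let $G$ be the
complete graph, let $C\le\Lambda\le\sqrt n$, and suppose that $s_1\le\cdots\le s_n$
satisfy
\[
 \sum_{j=1}^k s_j-\binom k2\ \ge\ \ell_k:=\min\bigl\{\Lambda k,\ \Lambda(n-k),\ (\Lambda n)^{2/3}\bigr\}
 \qquad(1\le k<n).
\]
Then, for $1\le K\le\Lambda/C$, the function $\Gamma_K$ has a stationary point with
$\rho\le C/\Lambda$. Consequently, if $\Lambda/\log n$ is sufficiently large,
Theorem~\ref{t:main} gives the number of tournaments with these scores with
relative error $e^{-\Omega(\Lambda)}$.
\end{theorem}

Rather than estimating an $n$-dimensional integral, we extract the required
coefficient of a generating function one variable at a time, as
Gurvits~\cite{Gurvits} did to obtain lower bounds. We show that $\Gamma_K$ is almost
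unchanged by each extraction. Two estimates make this possible. Superimposing two
orientations shows that the Hessians of all the intermediate functions vary slowly
in a complex neighbourhood of fixed size (Lemma~\ref{l:hessian}). Grothendieck's
inequality converts this into bounds on bridgeless diagrams (Lemma~\ref{l:ears}).

In Section~\ref{s:BT} we solve the corrected equations and deduce
Theorems~\ref{t:BT} and~\ref{t:tourn} from Theorem~\ref{t:main}, which is proved in
Section~\ref{s:enum}. Section~\ref{s:sub} has an application to random
orientations, and Section~\ref{s:sharp} has the examples. Facts about diagrams are
collected in the Appendix.

Implied constants are absolute unless we say otherwise. We write $\D(\delta)$ for
the set of complex vectors with $\norm\zz_\infty<\delta$. For a real
positive-definite matrix $H$, let $\norm\vv_H:=\norm{H^{1/2}\vv}_2$. For a matrix
$M$, let $\norm M_H$ and $\norm M_{H,1}$ be the spectral norm and the trace norm of
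$H^{-1/2}MH^{-1/2}$. If the diagonal entries of $H^{-1}$ are at most $\rho$, then
\begin{equation}\label{supnorm}
 \norm\vv_\infty\le\sqrt\rho\,\norm\vv_H .
\end{equation}
When these norms are used with $H=L$, vectors are translated to have last
coordinate~$0$, and that coordinate is deleted. The diagonal entries of the inverse
of the reduced matrix $L$ are then $R_{jn}\le\rho$.

\section{Corrected parameters for the Bradley--Terry model}\label{s:BT}

In the first lemma, $\bb\in\R^n$ is arbitrary, and $w_{jk},R_{jk},L,\rho$ are
evaluated at~$\bb$.

\begin{lemma}\label{l:Phi}
There is an absolute constant $C_0$ such that the following hold for
$\zz\in\D(\frac1{24})$, with $\eps_0:=1$ and $\eps_r:=(C_0r\rho)^r$.
\begin{itemize}\itemsep=0pt
\item[(a)] $\abs{\psi_0(\bb+\zz)-\psi_0(\bb)}\le n$, and
$\abs{\psi_r(\bb+\zz)}\le n\eps_r$ for $r\ge1$.
\item[(b)] $\norm{\nabla^2\Phi(\bb+\zz)-L}_L\le3\norm\zz_\infty$, and
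$\norm{\nabla^2\psi_r(\bb+\zz)}_L\le C_0\rho\eps_r$ for $r\ge0$.
\item[(c)] $\abs{\partial_{\vv}\psi_r(\bb+\zz)}\le
2\eps_r\sum_{jk\in G}w_{jk}R_{jk}\abs{v_j-v_k}$ for $r\ge0$ and $\vv\in\Cx^n$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $w_{jk}=w(\beta_j-\beta_k)$ with $w(u)=e^u/(1+e^u)^2$, and
$\abs{w'(u)/w(u)}=\abs{\tanh(u/2)}\le1$ for $\abs{\Im u}\le\pi/2$. Hence, for
$\zz\in\D(\frac16)$,
\begin{equation}\label{wchange}
 \abs{w_{jk}(\bb+\zz)/w_{jk}-1}\le e^{2\norm\zz_\infty}-1\le\min\{3\norm\zz_\infty,\tfrac25\}.
\end{equation}
The same bound follows for $\norm{\nabla^2\Phi(\bb+\zz)-L}_L$. Since
$\norm{(\ee_j-\ee_k)(\ee_j-\ee_k)\T}_{L,1}=R_{jk}$, we also have
$\norm{\nabla^2\partial_{\vv}\Phi(\bb+\zz)}_{L,1}\le2\sum_{jk\in G} w_{jk}R_{jk}\abs{v_j-v_k}$.
Now apply Lemma~\ref{l:diagrams} with $\delta=\frac16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BT}]
Put $K':=K+\lceil\log n\rceil$ and $T:=c/\xi$, where $c$ is a small absolute
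constant. We may assume $T\ge2$. Since $\rho\le2/\mu$ and $\log n\le\sqrt n$, we
have $K'\rho\le2\xi$. Therefore $T^r\eps_r\le4^{-r}$ for $r\le K'$.

Suppose that $\nabla\Gamma^t_{K'}(\bb+\zz)=\zero$, where $t$ and $\zz$ are complex,
$\abs t\le T$, $\sum_jz_j=0$ and $Z:=\norm\zz_\infty<\frac1{24}$. We claim that
$Z=O(T\xi)$, so that in fact $Z\le\frac1{48}$. By Lemma~\ref{l:Phi}(c),
\begin{equation}\label{source}
 \abs{\partial_{\vv}\Phi(\bb+\zz)}\le4T\sum_{jk\in G}w_{jk}R_{jk}\abs{v_j-v_k}.
\end{equation}

First let $\vv$ be the complex conjugate of $\zz$. Since $\nabla\Phi(\bb)=\zero$,
the left side is at least $\frac12\norm\zz_L^2$ by Lemma~\ref{l:Phi}(b). Since
$\sum_{jk\in G} w_{jk}R_{jk}=n-1$, the right side is at most
$4T\sqrt{n\rho}\,\norm\zz_L$. Thus $Z\le\sqrt\rho\,\norm\zz_L\le8T\rho\sqrt n$.

Next let $\vv=\ee_j$. Put $\tau_j:=\sum_{k:jk\in G}w_{jk}R_{jk}$ and
$q_j:=\sum_{k:jk\in G}w_{jk}\abs{z_j-z_k}^2$. Taylor's theorem and~\eqref{source}
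give $\abs{(L\zz)_j}\le4T\tau_j+q_j$. Choose $\nu$ of modulus~$1$ with
$\max_j\Re(\nu z_j)=Z$, and define $y_j:=\Re(\nu z_j)+2\abs{z_j}^2$. Then
\[
 (L\yy)_j=\Re\bigl((\nu+4\bar z_j)(L\zz)_j\bigr)-2q_j\le8T\tau_j .
\]
Let $\boldsymbol g$ be the diagonal of $L^+$, so that $0\le g_j\le1/\mu$. From
$(LL^+)_{jj}=1-\frac1n$ we get the known identity
$\tau_j=2-\frac2n-(L\boldsymbol g)_j$; compare~\cite{DL}. The matrices $e^{-uL}$
are stochastic for $u\ge0$. Hence, in every coordinate,
\[
 \yy=e^{-aL}\yy+\int_0^a e^{-uL}L\yy\,du\le e^{-aL}\yy+8T(2a+1/\mu).
\]
Take $a=\mu^{-1}\log(8\sqrt n)$. The entries of $e^{-aL}\yy$ are then within
$\frac18\norm\yy_\infty$ of the mean of $\yy$, which is at most $2Z^2$. It follows
that $Z\le\frac14Z+O(T\mu^{-1}\log n)$, and the claim is proved.

At each of these stationary points the reduced Hessian of $\Gamma^t_{K'}$ is
invertible, by Lemma~\ref{l:Phi}(b). By the implicit function theorem and the
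claim, the solution $\zz(0)=\zero$ can be continued along every path in the disc
$\abs t<T$. This gives an analytic solution $\zz(t)$ on the disc, real for
real~$t$. Put $W(t):=\Gamma^t_{K'}(\bb+\zz(t))$. By stationarity and
Lemma~\ref{l:Phi}(a),
\[
 W'(t)=\sum_{r<K'}(r+1)t^r\psi_r(\bb+\zz(t))=\psi_0(\bb)+O(n).
\]
So, for $r\ge1$, the coefficient of $t^{r+1}$ in $W$ is $O(nT^{-r})$. For
$0\le r<K'$ this coefficient is $\omega_r(\bb)$, by Lemma~\ref{l:laplace}(b). Hence
\[
 W(1)=\Phi(\bb)+\sum_{r<K}\omega_r(\bb)+O(nT^{-K}).
\]
Finally, $\rho(\bb+\zz(1))\le2\rho$ by~\eqref{wchange}. Theorem~\ref{t:main} applies
at this point with $K'$ terms and $\eta\le n(O(\xi))^{K'}\le(O(\xi))^K\le1$. It
gives $\abs{\log N(G,\bv)-W(1)}\le\eta$, and~\eqref{BTformula} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:expander}]
The least nonzero eigenvalue of the unweighted Laplacian is at least
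$h(G)^2/(2\Delta)$; see~\cite{Mohar}. As $w_{jk}\ge e^{-B}/4$, we have
$\mu\ge e^{-B}\gamma^2\Delta/8$. Also $\xi\le2c+\mu^{-1}\log n$. For small $c$ and
large $C'$, the error in~\eqref{BTformula} is thus at most
$ne^{-K}\le e^{-\Delta/C'}$.

For the last assertion we use \cite[Theorem~7 and Lemma~8]{IIM}. If $G$ is simple,
$n\ge10$, $0<\delta\le1$ and $\abs{\sum_{j\in U}b_j}\le(1-\delta)\abs{\partial U}$
for all $U$, then~\eqref{balance} has a solution with
\[
 \abs{\beta_j-\beta_k}\le\frac{35\Delta}{\delta h(G)}\log\frac n{\delta h(G)}\log\frac1\delta .
\]
Take $1-\delta=1/(2\log\frac{2n}\Delta)$, which is less than $\frac34$.
\end{proof}

For the complete graph, the resistances are controlled by just $n-1$ cuts.

\begin{lemma}\label{l:tournres}
Let $G$ be complete, let $1\le\Lambda\le\sqrt n$, and define $\ell_k$ as in
Theorem~\ref{t:tourn}. If $\beta_1\le\cdots\le\beta_n$ and
$\sum_{i\le k<j}\lambda_{ij}\ge\frac12\ell_k$ for $1\le k<n$, then
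$\rho(\bb)\le C_1/\Lambda$ for an absolute constant $C_1$.
\end{lemma}
\begin{proof}
For $\beta_k\le u\le\beta_{k+1}$ put
\[
 A(u):=\sum_{i\le k}e^{\beta_i-u},\quad B(u):=\sum_{j>k}e^{u-\beta_j},\quad
 S(u):=A(u)+B(u)=\sum_{j}e^{-\abs{u-\beta_j}} .
\]
Then $AB\ge\frac12\ell_k$, $A\le k$ and $B\le n-k$. Hence $S\ge\ell_k^{1/2}$ and
$S\ge\ell_k/(2\min\{k,n-k\})$. These two bounds imply $S\ge\Lambda/2$.

Let $p=\lceil n/2\rceil$. Since $S=2A+S'$ and $\ell_k$ is nondecreasing for $k<p$,
\[
 \int_{\beta_1}^{\beta_p}S^{-2}\le\frac2{\Lambda^2}+2\int_{\beta_1}^{\beta_p}AS^{-3}
 \le\frac2{\Lambda^2}+2\sum_{i<p}\ell_i^{-3/2}=O(1/\Lambda).
\]
By symmetry, the same bound holds for the integral over $[\beta_p,\beta_n]$.

Now let $\vv\in\R^n$ satisfy $\vv\T L\vv\le\frac14$, so that
$\sum_{i<j}e^{\beta_i-\beta_j}(v_i-v_j)^2\le1$. Define
$V(u):=S(u)^{-1}\sum_je^{-\abs{u-\beta_j}}v_j$. By Jensen's inequality,
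$(v_j-V(\beta_j))^2\le1/S(\beta_j)\le2/\Lambda$. For $\beta_k<u<\beta_{k+1}$ we have
\[
 V'(u)=2S(u)^{-2}\sum_{i\le k<j}e^{\beta_i-\beta_j}(v_j-v_i).
\]
By the Cauchy--Schwarz inequality, with unmarked ranges equal to $[\beta_1,\beta_n]$,
\begin{align*}
 \Bigl(\int\abs{V'}\Bigr)^2
 &\le4\sum_{i<j}e^{\beta_i-\beta_j}\Bigl(\int_{\beta_i}^{\beta_j}S^{-2}\Bigr)^2
 =8\iint_{u<u'}\frac{A(u)B(u')e^{u-u'}}{S(u)^2S(u')^2}\,du\,du'\\
 &\le4\iint_{u<u'}e^{u-u'}\bigl(S(u)^{-2}+S(u')^{-2}\bigr)\,du\,du'
 \le8\int S^{-2}=O(1/\Lambda).
\end{align*}
So $(v_i-v_j)^2=O(1/\Lambda)$ for all $i,j$. This proves the lemma, because
$R_{ij}$ is the maximum of $(v_i-v_j)^2/\vv\T L\vv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tourn}]
Let $\bb$ be a real stationary point of $\Gamma^t_K$, where $0\le t\le1$. Suppose
that $t=0$ or $\rho(\bb)\le2C_1/\Lambda$. For a set $U$ of $k$ vertices, put
$X:=\sum_{i\in U,\,j\notin U}\lambda_{ij}$. If $C$ is large,
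Lemma~\ref{l:Phi}(c) and the inequality $w_{ij}\le\lambda_{ij}$ give
\[
 X-\ell_k\ \ge\ X+\binom k2-\sum_{j\in U}s_j\ =\ \sum_{j\in U}\partial_j\Phi(\bb)
 \ \ge\ -4t\rho X\ \ge\ -X .
\]
After relabelling the vertices, Lemma~\ref{l:tournres} shows that
$\rho(\bb)\le C_1/\Lambda$.

Consider the set of $t\in[0,1]$ for which $\Gamma_K^t$ has a real stationary point
with $\rho\le C_1/\Lambda$. It contains $0$, since~\eqref{balance} is solvable when
Landau's inequalities are strict \cite[Theorem~7]{IIM}. It is open, by
Lemma~\ref{l:Phi}(b), the implicit function theorem and the previous paragraph. It
is closed, because every cut has conductance at least $1/\rho$, which confines
$\bb$ to a compact set once $\beta_n$ is fixed. Hence it contains~$1$. For the last
assertion, let $K$ be a small constant times $\Lambda$.
\end{proof}

\section{Enumeration}\label{s:enum}

For $0\le m\le n-1$, let $f_m(x_1,\ldots,x_m,x_n)$ be the coefficient of
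$\prod_{m<j<n}x_j^{s_j}$ in the generating function $\prod_{jk\in G}(x_j+x_k)$. If
$f_m$ is not the zero polynomial, define
\[
 \Phi_m(\zz):=\log f_m(e^{z_1},\ldots,e^{z_m},1)-\sum_{j=1}^m s_jz_j .
\]
Then $e^{\Phi_m}$ is an entire function, $\Phi_{n-1}=\Phi$, and
$\Phi_0=\log N(G,\bv)$.

\subsection{The intermediate generating functions}

In this subsection we assume that $m\ge1$, $f_m\ne0$ and $\bb\in\R^m$, and that
$H:=\nabla^2\Phi_m(\bb)$ is positive-definite. We put $h:=H_{mm}$.

The next proof uses the classical relation between Eulerian orientations and
partitions into trails~\cite{LV}. Positive harmonic functions were used to bound
cumulants by Michelen and Sahasrabudhe~\cite{MS}.

\begin{lemma}\label{l:hessian}
The function $\Phi_m$ is analytic for $\norm{\Im\zz}_\infty<\pi/4$, and
\[
 \norm{\nabla^2\Phi_m(\bb+\zz)-H}_H\le6\norm\zz_\infty\qquad\text{for }\zz\in\D(\tfrac1{10}).
\]
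\end{lemma}
\begin{proof}
Let $S:=\{m+1,\ldots,n-1\}$. Let $\uu,\boldsymbol\theta\in\R^m$ with
$\norm{\boldsymbol\theta}_\infty<\pi/4$, and put $\theta_n:=0$. We have
\[
 \bigl|f_m(e^{u_1+i\theta_1},\ldots,e^{u_m+i\theta_m},1)\bigr|^2
 =\sum_{O,O'}\ \prod_{j=1}^m e^{u_j(s_j(O)+s_j(O'))}e^{i\theta_j(s_j(O)-s_j(O'))},
\]
where $O,O'$ range over the orientations with the prescribed out-degrees on $S$,
and $s_j(O)$ denotes an out-degree. Group the pairs according to the set $X$ of
edges on which they differ and their common orientation outside $X$. The sums
$s_j(O)+s_j(O')$ are constant in each group. The members of a nonempty group
correspond to the orientations of $X$ that are balanced at every vertex of $S$, and
$s_j(O)-s_j(O')$ is the imbalance of $j$ in that orientation of~$X$.

Let $2a_j$ be the degree of $j\in S$ in $X$. Pairing up the edges of $X$ at each
vertex of $S$ splits $X$ into closed trails and trails with both ends outside $S$.
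Each member of the group directs all the trails consistently for exactly
$\prod_{j\in S}a_j!$ choices of the pairings. Therefore
\[
 \prod_{j\in S}a_j!\sum_{\text{group}}\ \prod_{j=1}^m e^{i\theta_j(s_j(O)-s_j(O'))}
 =\sum_{\text{pairings}}2^{\#\text{closed trails}}
 \prod_{\text{trails with ends }j,k}2\cos(\theta_j-\theta_k)>0 .
\]
So, for fixed $\boldsymbol\theta$, the function $\abs{f_m}^2$ is a positive
combination of exponentials of linear functions of $\uu$. It is thus nonzero and
log-convex. This shows that $\Phi_m$ is analytic in the stated region, and that
$\Re(\vv\T\nabla^2\Phi_m\vv)\ge0$ there for every real $\vv$.

Let $\zz\ne\zero$. The function
$g(\sigma):=\vv\T\nabla^2\Phi_m(\bb+\frac\pi4\sigma\zz/\norm\zz_\infty)\vv$ has
nonnegative real part in the unit disc. Carath\'eodory's inequality gives
$\abs{g(\sigma)-g(0)}\le2g(0)\abs\sigma/(1-\abs\sigma)$. Hence
\[
 \abs{\vv\T(\nabla^2\Phi_m(\bb+\zz)-H)\vv}\le3\norm\zz_\infty\vv\T H\vv
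 \qquad\text{for }\zz\in\D(\tfrac1{10}).
\]
Apply this to the real and imaginary parts of the matrix, which are both symmetric.
\end{proof}

\begin{lemma}\label{l:roots}
For $\zz\in\D(\frac1{20})$ the following are true.
\begin{itemize}\itemsep=0pt
\item[(a)] $\partial_m\Phi_m(\bb+\zz)=\partial_m\Phi_m(\bb)+O(h\norm\zz_\infty)$.
\item[(b)] If $\theta$ is real and $8\norm\zz_\infty\le\abs\theta\le\pi$, then
$\abs{e^{\Phi_m(\bb+\zz+i\theta\ee_m)}}\le e^{-\Omega(h\theta^2)}\abs{e^{\Phi_m(\bb+\zz)}}$.
\end{itemize}
\end{lemma}
\begin{proof}
The generating function does not vanish when all its variables lie in an open
half-plane with $0$ on its boundary. Differentiating, or setting a variable to $0$,
either preserves this property or gives the zero polynomial
\cite[Lemma~2.4]{Wagner}. So $f_m$ has the property. Consequently, for
$\zz\in\D(\frac1{10})$, the nonzero roots of
$x\mapsto f_m(e^{\beta_1+z_1},\ldots,e^{\beta_{m-1}+z_{m-1}},x,1)$ can be written as
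$-e^{\beta_m+z_m-u_l-iv_l}$, with $u_l,v_l$ real and
$\abs{v_l}\le2\norm\zz_\infty$. At $\bb+\zz$ we have
\[
 \Im\,\partial_m\Phi_m=\sum_l\frac{\sin v_l}{2(\cosh u_l+\cos v_l)},\qquad
 \Re\,\partial_m^2\Phi_m=\sum_l\frac{1+\cosh u_l\cos v_l}{2(\cosh u_l+\cos v_l)^2}.
\]
The second formula and Lemma~\ref{l:hessian} show that
$\sum_l1/\cosh u_l=\Theta(h)$. The first then gives $\Im\,\partial_m\Phi_m=O(h)$ on
$\bb+\D(\frac1{10})$. Part~(a) follows from the Borel--Carath\'eodory theorem on
complex lines through~$\bb$.

In (b), the ratio of the squares of the two absolute values is
\[
 \prod_l\Bigl(1-\frac{\cos v_l-\cos(v_l+\theta)}{\cosh u_l+\cos v_l}\Bigr).
\]
Since $\abs{v_l}\le\abs\theta/4$, we have
$\cos v_l-\cos(v_l+\theta)=2\sin\frac\theta2\,\sin(\frac\theta2+v_l)=\Omega(\theta^2)$,
and (b) follows.
\end{proof}

\subsection{Extraction of one variable}

\begin{lemma}\label{l:step}
There are absolute constants $c_0,K_0>0$ with the following property. Let $m\ge1$,
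$f_m\ne0$ and $\bb=(\bb',\beta_m)\in\R^m$. Suppose that $H=\nabla^2\Phi_m(\bb)$ is
positive-definite, that the diagonal entries of $H^{-1}$ are at most $\rho$, and that
\[
 K_0\le K\le c_0/\rho,\qquad \partial_m\Gamma_K[\Phi_m](\bb)=0 .
\]
Let $H'$ be the Schur complement of the entry $H_{mm}$ in $H$. Then $f_{m-1}\ne0$,
\[
 \norm{\nabla^2\Phi_{m-1}(\bb')-H'}_{H'}\le\tfrac1{10}\quad\text{and}\quad
 \Gamma_K[\Phi_{m-1}](\bb')=\Gamma_K[\Phi_m](\bb)+O(m2^{-K}).
\]
For $m=1$ the assertion about $H'$ is empty, and $\Gamma_K[\Phi_0]=\Phi_0$.
\end{lemma}
\begin{proof}
Write $F(\xx,y):=\Phi_m(\bb'+\xx,\beta_m+y)$, and note that $h=H_{mm}\ge1/\rho$. Put
$a:=\frac1{600}$. By Lemma~\ref{l:hessian}, $\norm{\nabla^2F-H}_H$ is at most
$\frac12$ on $\D(\frac1{12})$ and at most $\frac1{100}$ on $\D(a)$. We will choose a
small absolute constant $\delta$, and then take $c_0\le\delta$ so small that
$\eps_r\le4^{-r}$ for $r\le K$ in every use of Lemma~\ref{l:diagrams}. Throughout
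the proof, $t$ is complex with $\abs t\le2$.

\smallskip
\textit{The saddle point.}
By Lemmas~\ref{l:roots}(a) and~\ref{l:groth}, we have
$\norm{\nabla^2\partial_yF}_{H,1}=O(h\rho)$ on $\D(\frac1{40})$.
Lemma~\ref{l:diagrams}(c) now gives $\partial_y\Gamma_K^t[F]=\partial_yF+O(h\rho)$
on $\D(a)$. In particular, $\partial_yF(\zero,0)=O(h\rho)$ by hypothesis. Using
Lemma~\ref{l:roots}(a) again, we find that on $\D(a)$
\[
 \bigl|\partial_y\Gamma_K^t[F](\xx,y)-hy\bigr|\le\tfrac1{100}h\abs y+O\bigl(h(\norm\xx_\infty+\rho)\bigr).
\]
By Rouch\'e's theorem, for $\xx\in\D(\delta)$ the function
$\partial_y\Gamma^t_K[F](\xx,\cdot)$ has exactly one zero $\zeta(t,\xx)$ in
$\abs y<a/2$. This zero is $O(\delta)$, analytic in $(t,\xx)$, and real for real
arguments. Also $\zeta(1,\zero)=0$. Define
\[
 \zeta:=\zeta(0,\xx),\qquad F_0(\xx):=F(\xx,\zeta),\qquad
 g_r(\xx):=\omega_r[F(\xx,\cdot)](\zeta).
\]
By Lemma~\ref{l:diagrams}(a,d) in dimension one,
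\begin{equation}\label{gr}
 g_0=-\tfrac12\log(2\pi h)+O(1),\qquad \abs{g_r}\le4^{-r}\quad(1\le r<K).
\end{equation}

\smallskip
\textit{The integral.}
We next show that $f_{m-1}\ne0$ and that, on $\D(\delta)$,
\begin{equation}\label{Ebound}
 E(\xx):=\Phi_{m-1}(\bb'+\xx)-F_0(\xx)-\sum_{r<K}g_r(\xx)=O(2^{-K}).
\end{equation}
By Cauchy's formula, $e^{\Phi_{m-1}(\bb'+\xx)}$ equals
$I:=\frac1{2\pi}\int_{-\pi}^\pi e^{F(\xx,\zeta+i\theta)}\,d\theta$ if
$f_{m-1}\ne0$, and $I=0$ otherwise. For small $\delta$, Lemma~\ref{l:roots}(b) shows
that the range $\abs\theta\ge a/4$ contributes at most
$e^{-\Omega(h)}\abs{e^{F_0}}$. Write
\[
 F(\xx,\zeta+i\theta)=F_0-\tfrac12Q\theta^2+\varphi(\theta),\qquad Q:=\partial_y^2F(\xx,\zeta).
\]
Then $\abs{Q-h}\le h/100$, the function $\varphi$ has a zero of order at least three
at $0$, and $\abs{\varphi(\theta)}\le h\abs\theta^2/100$ for complex
$\abs\theta\le a/2$. Define polynomials $P_j$ by
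\[
 \exp\bigl(\sigma^{-2}\varphi(\sigma\theta)\bigr)=\sum_{j\ge0}P_j(\theta)\sigma^j .
\]
Cauchy's estimate on the circle $\abs\sigma=a/(2\abs\theta)$ gives
\begin{equation}\label{Pj}
 \abs{P_j(\theta)}\le(2\abs\theta/a)^j e^{h\theta^2/100}\qquad(\theta\in\R).
\end{equation}
For $\abs\theta\le a/4$ it follows that
$e^{\varphi}=\sum_{j<2K}P_j+O(4^{-K}e^{h\theta^2/100})$. For $\abs\theta\ge a/4$ it
follows, since $K\le c_0h$, that
\[
 \sum_{j<2K}\abs{P_j}\le2(4\abs\theta/a)^{2K}e^{h\theta^2/100}\le2e^{h\theta^2/4}.
\]
So we may replace $e^\varphi$ by $\sum_{j<2K}P_j$ and integrate over all of $\R$.
The terms with odd $j$ vanish. As $h^{1/2}e^{-\Omega(h)}=O(4^{-K})$, we obtain
\[
 I=e^{F_0+g_0}\Bigl(1+\sum_{r=1}^{K-1}J_r+O(4^{-K})\Bigr),\qquad
 J_r:=\Bigl(\frac Q{2\pi}\Bigr)^{1/2}\int_\R P_{2r}(\theta)e^{-Q\theta^2/2}\,d\theta .
\]
By~\eqref{Pj}, $\abs{J_r}\le(O(r/h))^r\le8^{-r}$ for $r<K$. Hence $I\ne0$ if $K_0$
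is large, and so $f_{m-1}\ne0$.

By the formula for Gaussian moments, $J_r$ is the total value of all diagrams of
order $r$, connected or not. Therefore
$1+\sum_{r\ge1}J_rt^r=\exp(\sum_{r\ge1}g_rt^r)$ as formal series. The function
\[
 \log\Bigl(1+\sum_{r=1}^{K-1}J_rt^r\Bigr)-\sum_{r=1}^{K-1}g_rt^r
\]
thus has a zero of order at least $K$ at $0$, and it is $O(1)$ for $\abs t\le2$. By
Schwarz's lemma, it is $O(2^{-K})$ at $t=1$. This proves~\eqref{Ebound} modulo
$2\pi i$. That suffices, because $E$ is continuous and $E(\zero)$ is real.

\smallskip
\textit{The Hessian.}
Define
\[
 F_t:=F_0+\sum_{r<K}t^{r+1}g_r+t^{K+1}E,\qquad\text{so that}\quad F_1(\xx)=\Phi_{m-1}(\bb'+\xx).
\]
The matrix $\nabla^2F_0$ is a Schur complement of $\nabla^2F$. Its inverse is
therefore the leading block of $(\nabla^2F)^{-1}$, just as $(H')^{-1}$ is the
leading block of $H^{-1}$. Inverting, restricting to this block and inverting again
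gives $\norm{\nabla^2F_0-H'}_{H'}\le\frac1{98}$. We also see that the diagonal
entries of $(H')^{-1}$ are at most $\rho$. By~\eqref{gr} and~\eqref{Ebound},
\begin{equation}\label{Ft}
 F_t=F_0-\tfrac t2\log(2\pi h)+O(1)\qquad\text{on }\D(\delta).
\end{equation}
Lemma~\ref{l:groth} now gives
$\norm{\nabla^2F_t-H'}_{H'}\le\frac1{98}+O(\rho)\le\frac1{10}$ on $\D(\delta/2)$.
The case $t=1$ is the required bound on the Hessian.

\smallskip
\textit{The comparison.}
Put $A(t):=\Gamma^t_K[F](\zero,\zeta(t,\zero))$ and $B(t):=\Gamma_K^t[F_t](\zero)$.
We must estimate $A(1)-B(1)$. We have $A(0)=F_0(\zero)$ and
$A'(t)=\sum_{r<K}(r+1)t^r\psi_r[F](\zero,\zeta(t,\zero))$. Apply
Lemma~\ref{l:diagrams}(a) to $F$ and to $F_t$, and use~\eqref{Ft} and
$\det H=h\det H'$. This shows that both $A(t)$ and $B(t)$ are
\[
 F_0(\zero)-\tfrac t2\log\det(2\pi H)+O(m).
\]
By Lemma~\ref{l:fubini}, the analytic function $A-B$ has a zero of order at least
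$K+1$ at $t=0$. Schwarz's lemma gives $A(1)-B(1)=O(m2^{-K})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The bound on the Hessian in Lemma~\ref{l:step} is too weak to be iterated $n$
times. We recover a better bound at each step from the values of $\Gamma_K$ at
nearby points.

\begin{lemma}\label{l:iterate}
There is an absolute constant $c_1>0$ with the following property. If $\bb$ is a
real stationary point of\/ $\Gamma_K$ with $K\rho(\bb)\le c_1$, and
$n^22^{-K}\le c_1$, then
\[
 \log N(G,\bv)=\Gamma_K(\bb)+O(n^22^{-K}).
\]
\end{lemma}
\begin{proof}
We may assume that $\beta_n=0$ and $K\ge K_0$. Let $L_{n-1}$ be the reduced matrix
$L$, and let $L_{m-1}$ be the Schur complement of the last diagonal entry of $L_m$.
Then $\norm\xx_{L_{m-1}}=\min_y\norm{(\xx,y)}_{L_m}$, and the diagonal entries of
$L_m^{-1}$ are at most $\rho$. Put $\bb_m:=(\beta_1,\ldots,\beta_m)$ and
\[
 H_m:=\nabla^2\Phi_m(\bb_m),\qquad
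 U_m(\zz):=\Gamma_K[\Phi_m](\bb_m+\zz)-\Gamma_K(\bb)\quad(\zz\in\R^m).
\]
If $f_m\ne0$ and $\frac14L_m\preceq H_m\preceq4L_m$, then~\eqref{supnorm} and
Lemmas~\ref{l:hessian} and~\ref{l:diagrams}(b) give
\begin{equation}\label{nearquad}
 \norm{\nabla^2\Phi_m(\bb_m+\zz)-H_m}_{H_m}+\norm{\nabla^2U_m(\zz)-H_m}_{H_m}=O(\sqrt\rho)
 \quad\text{for }\norm\zz_{L_m}\le10 .
\end{equation}

Let $\chi_m:=(n-1-m)C_2n2^{-K}$, where $C_2$ is the implied constant in
Lemma~\ref{l:step}. We may assume $\chi_m\le0.01$. We prove by downward induction
on $m$ that $f_m\ne0$, that $\frac12L_m\preceq H_m\preceq2L_m$, and that
\begin{equation}\label{induct}
 0.45\norm\zz_{L_m}^2-\chi_m\le U_m(\zz)\le0.55\norm\zz_{L_m}^2+\chi_m
 \qquad\text{for }\norm\zz_{L_m}\le1 .
\end{equation}
For $m=n-1$ this follows from~\eqref{nearquad} and stationarity.

Assume these statements for some $m\ge1$. By~\eqref{nearquad}, $U_m$ is convex on
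the ball $\norm\zz_{L_m}\le10$. Together with~\eqref{induct}, this gives
\begin{equation}\label{outer}
 U_m(\zz)\ge0.45-\chi_m+0.4\,(\norm\zz_{L_m}-1)\qquad\text{for }1\le\norm\zz_{L_m}\le10 .
\end{equation}
Fix $\xx$ with $\norm\xx_{L_{m-1}}\le1$, and minimise $U_m(\xx,y)$ subject to
$\norm{(\xx,y)}_{L_m}\le10$. By~\eqref{induct} and~\eqref{outer}, the minimum lies
between $0.45\norm\xx_{L_{m-1}}^2-\chi_m$ and $0.55\norm\xx_{L_{m-1}}^2+\chi_m$, and
it is attained in the interior. At the minimising point we have $\partial_mU_m=0$
and $\frac13L_m\preceq\nabla^2\Phi_m\preceq3L_m$. Lemma~\ref{l:step}, applied there
with $3\rho$ in place of $\rho$, gives $f_{m-1}\ne0$ and~\eqref{induct} for $m-1$.

Schur complements are monotone, so the case $\xx=\zero$ also gives
$\frac14L_{m-1}\preceq H_{m-1}\preceq4L_{m-1}$. Hence~\eqref{nearquad} holds for
$m-1$. For $\norm\xx_{L_{m-1}}=1$ we deduce that
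\[
 (1+O(\sqrt\rho))\,\xx\T H_{m-1}\xx=U_{m-1}(\xx)+U_{m-1}(-\xx)-2U_{m-1}(\zero)\in[0.86,1.14].
\]
Therefore $\frac12L_{m-1}\preceq H_{m-1}\preceq2L_{m-1}$, which completes the
induction. For $m=0$, inequality~\eqref{induct} is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K^*:=\lfloor c/\rho\rfloor$ for a small absolute constant $c$, and let $C$ be
large in terms of $c$. Since $\eta\le1$, we have $CK\rho<1$. Hence $\rho<1/C$ and
$K\le K^*$. In Lemma~\ref{l:Phi} we have $\eps_{r+1}\le\frac12\eps_r$ for $r<K^*$.
So, for real $\zz$ with $\norm\zz_L\le10$,
\begin{equation}\label{growth}
 \Gamma_K(\bb+\zz)\ge\Gamma_K(\bb)+\tfrac13\norm\zz_L^2
\end{equation}
and $\abs{\Gamma_{K^*}(\bb+\zz)-\Gamma_K(\bb+\zz)}\le2n\eps_K\le\eta/2$. The minimum
of $\Gamma_{K^*}$ on this ball is therefore attained at an interior point $\bb^*$,
and $\abs{\Gamma_{K^*}(\bb^*)-\Gamma_K(\bb)}\le\eta/2$. By~\eqref{wchange},
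$\rho(\bb^*)\le2\rho$.

Since $(CK\rho)^K\ge e^{-1/(C\rho)}$, we have $n\le e^{1/(C\rho)}$ and
$\eta\ge e^{-1/(C\rho)}$. Thus
\[
 n^22^{-K^*}/\eta\le2e^{3/(C\rho)}2^{-c/\rho},
\]
which is as small as we please when $C$ is large. Lemma~\ref{l:iterate} now gives
$\abs{\log N(G,\bv)-\Gamma_{K^*}(\bb^*)}\le\eta/2$, and the theorem follows.
\end{proof}

\section{Subdigraphs of a random orientation}\label{s:sub}

The corrected parameters also describe a uniform random orientation with the given
imbalances.

\begin{theorem}\label{t:sub}
Adopt the assumptions of Theorem~\ref{t:main}, and suppose that $2^K\eta\le1$. Let
$\vec H$ be an orientation of a set $H$ of $m$ edges of $G$, where $m^2\rho$ is at
most a small absolute constant. Then a uniform random orientation of $G$ with
imbalance sequence $\bv$ contains $\vec H$ with probability
\[
 \exp\bigl(O(m^2\rho+2^K\eta)\bigr)\prod_{(j,k)\in\vec H}\lambda_{jk}(\bb).
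\]
\end{theorem}
\begin{proof}
Delete $H$ from $G$ and subtract the out-degrees of $\vec H$ from the $s_j$. This
replaces $\Phi$ by $\Phi+U$, where $U:=\sum_{(j,k)\in\vec H}\log\lambda_{jk}$. On
$\bb+\D(\frac16)$ we have $\norm{\nabla^2U}_{L,1}=O(m\rho)$. By~\eqref{wchange}, it
follows that $\norm{\nabla^2(\Phi+uU)-L}_L\le\frac12$ there for $0\le u\le1$. In
particular $G\setminus H$ is connected, and its resistances at real points of this
set are at most $2\rho$.

By Lemma~\ref{l:diagrams}(c), $\Gamma_K[\Phi+U]=\Gamma_K+U+O(m\rho)$ at $\bb+\zz$
for real $\zz$ with $\norm\zz_L\le10$. Also
$\abs{U(\bb+\zz)-U(\bb)}\le m\sqrt\rho\,\norm\zz_L$. By~\eqref{growth}, the function
$\Gamma_K[\Phi+U]$ has an interior minimum on this ball, with value
$\Gamma_K(\bb)+U(\bb)+O(m^2\rho)$. Now apply Theorem~\ref{t:main} to both $G$ and
$G\setminus H$. (Its proof uses only that the prescribed out-degrees are integers
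with the correct sum.)
\end{proof}

\section{Sharpness}\label{s:sharp}

In the following examples $\bv=\bb=\zero$, the number $d\ge2$ is even, and
$E_K:=\abs{\log N(G,\zero)-\Gamma_K(\zero)}$.

\begin{proposition}\label{p:sharp}
There is an absolute constant $c>0$ such that the following are true.
\begin{itemize}\itemsep=0pt
\item[(a)] Let $G$ be a star on $n\ge3$ vertices with every edge repeated $d$ times.
Then $\rho=8/d$, and $E_K\ge cne^{-\pi d}/d$ for all $K$. Moreover,
$E_K\ge n(cK\rho)^K$ for odd $K\le d$.
\item[(b)] Let $G$ be complete bipartite with parts of sizes $d$ and $n-d$, where
$n$ is large and even and $d\le c\log n$. Then $\rho=8/d$, and $E_K\ge\sqrt n$ for
all $K\le d$.
\item[(c)] Let $G$ be a cycle on $n=\lceil d^{3/2}\rceil$ vertices with every edge
repeated $d$ times. As $d\to\infty$, we have $n\max_{jk\in G}R_{jk}^2\to0$ but
$E_2\to\infty$.
\end{itemize}
\end{proposition}
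\begin{proof}
(a) Take the centre as vertex $n$. Both $\log N(G,\zero)$ and $\Gamma_K(\zero)$ are
$n-1$ times their values for a single bundle of $d$ edges. For one bundle and
$r\ge1$, the term $\psi_r(\zero)$ is a constant times $d^{-r}$. By
Theorem~\ref{t:main}, these are the terms of the usual asymptotic series for
$\log\binom d{d/2}$. With $x=d/2$, the formula for its remainder in
\cite[Lemma~1]{Brent} gives
\[
 E_K=\frac{n-1}\pi\int_0^\infty\Bigl(\frac ux\Bigr)^{2\lfloor K/2\rfloor}
 \frac{x}{x^2+u^2}\,\log\coth(\pi u)\,du .
\]
Use $\log\coth(\pi u)\ge2e^{-2\pi u}$. Restricting the integral to $[x,x+1]$ gives
the first bound, and restricting it to $[K,K+1]$ gives the second.

(b) We compare $G$ with $n-d$ separate bundles. We have
$N(G,\zero)=p\binom d{d/2}^{n-d}$, where $p$ is the probability that a sum of $n-d$
independent copies of a symmetric random vector in $\{\pm1\}^d$ is zero. Splitting
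the sum in halves and using the Cauchy--Schwarz inequality gives $p\ge n^{-d}$.
Since $\kappa=4^{1-n}d^{\,n-d-1}(n-d)^{d-1}$, the term $\psi_0$ is within
$O(d\log n)$ of its total for the bundles.

Put vertex $n$ in the smaller part. The inverse of the reduced matrix $L$ is
$\Sigma_0+\Sigma_1$, where $\Sigma_0$ equals $\frac4dI$ on the larger part and
vanishes elsewhere. Both $L^{1/2}\Sigma_0L^{1/2}$ and $L^{1/2}\Sigma_1L^{1/2}$ are
orthogonal projections, the second of rank $d-1$. Using $\Sigma_0$ on all the lines
of a connected diagram gives its total value for the bundles. A line carrying
$\Sigma_1$ can be subdivided by a node carrying $L\Sigma_1L$, and
$\norm{L\Sigma_1L}_{L,1}=d-1$. By Lemma~\ref{l:ears} and~\eqref{count}, the terms
involving $\Sigma_1$ contribute at most $d\,(O(r/d))^r\le e^{O(d)}$ to $\psi_r$ for
$r\le d$. Part~(a) now gives
$E_K\ge\Omega(ne^{-\pi d}/d)-O(d\log n)-e^{O(d)}\ge\sqrt n$.

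(c) Every edge has resistance $\frac4d(1-\frac1n)$. We have $\kappa=n(d/4)^{n-1}$,
$\psi_1=-\frac n{4d}(1-\frac1n)^2$ and
$N(G,\zero)=\sum_j\binom dj^n\sim\binom d{d/2}^n$. Stirling's formula gives
$E_2=\frac12\log\frac{2n}{\pi d}+o(1)$.
\end{proof}

\section{Appendix}

The results of this section use only the definitions in Section~\ref{s:intro}.

\subsection{Bounds on diagrams}

Let $H$ be a real positive-definite $m\times m$ matrix such that the diagonal
entries of $H^{-1}$ are at most $\rho$. We use the complex form of Grothendieck's
inequality; see~\cite{Pisier}. It says that if $\abs{\uu\T M\uu'}\le1$ for all
$\uu,\uu'\in\D(1)$, then
$\abs{\sum_{j,k}M_{jk}\langle\xx_j,\yy_k\rangle}\le2$ for all vectors
$\xx_j,\yy_k$ in the unit ball of a complex Hilbert space.

\begin{lemma}\label{l:groth}
If $\abs{\uu\T M\uu'}\le1$ for all $\uu,\uu'\in\D(1)$, then
$\norm M_H\le\norm M_{H,1}\le2\rho$. Consequently, if $U$ is analytic and within
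$B$ of a constant on $\D(\delta)$, then
$\norm{\nabla^2U}_{H,1}\le32\rho B/\delta^2$ on $\D(\delta/2)$.
\end{lemma}
\begin{proof}
The vectors $\yy_j:=H^{-1/2}\ee_j$ are real and have length at most $\sqrt\rho$.
For any unitary matrix $Q$, the trace of $QH^{-1/2}MH^{-1/2}$ is
$\sum_{j,k}M_{jk}\langle Q\yy_j,\yy_k\rangle$, which has modulus at most $2\rho$.
The second assertion follows by Cauchy's estimate.
\end{proof}

For a symmetric tensor $T$ with $p\ge2$ arguments, define
\[
 [T]:=\sup_{\uu_3,\ldots,\uu_p\in\D(1)}\norm{T(\cdot,\cdot,\uu_3,\ldots,\uu_p)}_H ,
\]
and define $[T]_1$ in the same way with $\norm\cdot_{H,1}$. Note that
$[T]_1\le m[T]$. The next lemma concerns bridgeless graphs. Bridges play a similar
role in the bounds of Mingo and Speicher~\cite{MingoSpeicher} for sums of products
of matrix entries.

\begin{lemma}\label{l:ears}
Consider a connected bridgeless multigraph, possibly with loops, with $q$ nodes and
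$\ell\ge1$ lines. Let node $i$ carry a symmetric tensor $T_i$ with one argument for
each end of a line at~$i$. Let each line carry a symmetric matrix $\Sigma$ with
$\norm{H^{1/2}\Sigma H^{1/2}}_2\le2$. Then, for any node $o$, the sum over all
indices has modulus at most
\[
 2^\ell(2\rho)^{\ell-q}\,[T_o]_1\prod_{i\ne o}[T_i].
\]
\end{lemma}
\begin{proof}
The multigraph can be built from a cycle through $o$ by adding $\ell-q$
ears~\cite{Robbins}. An ear is a path whose interior nodes are new and whose two
ends, possibly equal, are already present. We use induction on the number of ears.
For a cycle, the sum is the trace of a product of matrices, and the bound is
immediate.

Suppose that the last ear has $k$ lines. Its interior nodes have degree two, so
summing along it gives a matrix $P$ with
$\norm{H^{1/2}PH^{1/2}}_2\le2^k\prod[T_i]$, where the product is over those nodes.
The whole sum has the form $\sum_{j,j'}P_{jj'}M_{jj'}$. Here $\uu\T M\uu'$ is the
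sum for the multigraph without the ear, with $\uu$ and $\uu'$ inserted in the two
vacated arguments. For $\uu,\uu'\in\D(1)$, these insertions do not increase
$[\,\cdot\,]$ or $[\,\cdot\,]_1$. By Lemma~\ref{l:groth}, $\norm M_{H,1}$ is thus at
most $2\rho$ times the bound for the smaller multigraph. Finally,
$\abs{\sum P_{jj'}M_{jj'}}\le\norm{H^{1/2}PH^{1/2}}_2\norm M_{H,1}$.
\end{proof}

In the next lemma, the branch of $\psi_0$ is fixed by taking the principal
logarithm of $H^{-1/2}(\nabla^2F)H^{-1/2}$.

\begin{lemma}\label{l:diagrams}
For each $\delta>0$ there is a constant $C_\delta$ with the following property. Let
$F$ be analytic, with $\norm{\nabla^2F-H}_H\le\frac12$, on $\D(\delta)$. Put
$\eps_0:=1$ and $\eps_r:=(C_\delta r\rho)^r$. Then the following hold on
$\D(\delta/2)$.
\begin{itemize}\itemsep=0pt
\item[(a)] $\abs{\psi_0[F]+\frac12\log\det(2\pi H)}\le m$, and
$\abs{\psi_r[F]}\le m\eps_r$ for $r\ge1$.
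\item[(b)] $\norm{\nabla^2\psi_r[F]}_H\le C_\delta\rho\eps_r$ for $r\ge0$.
\item[(c)] Let $U$ be analytic, with $\norm{\nabla^2U}_{H,1}\le B$, on $\D(\delta)$.
For $r\ge0$, the derivative of $\psi_r[F+uU]$ at $u=0$ has modulus at most $B\eps_r$.
If $U=\partial_{\vv}F$, this derivative is $\partial_{\vv}\psi_r[F]$.
\item[(d)] If $m=1$, then $\abs{\omega_r[F]}\le\eps_r$ for $r\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $\Sigma=-(\nabla^2F)^{-1}$ satisfies the condition of
Lemma~\ref{l:ears}. Apply Cauchy's estimate to $\nabla^2F$ and $\nabla^2U$ in $p-2$
directions, with radius $\delta/(2p)$ in each. On $\D(\delta/2)$ this gives
$[\nabla^pF]\le A^pp!$ and $[\nabla^pU]_1\le BA^pp!$ for $p\ge2$, where $A\ge1$
depends only on $\delta$.

A diagram of order $r\ge1$ has $q\le2r$ nodes, $q+r\le3r$ lines and at most $6r$
points. Choosing the numbers $p_i$ and then the lines, we find that
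\begin{equation}\label{count}
 \sum_{\text{diagrams of order }r}\frac1{q!}
 \le\sum_{q=1}^{2r}\frac{4^{q+r}\,2^{q+r}(q+r)!}{q!}\le(O(r))^r .
\end{equation}
By Lemma~\ref{l:ears}, the value of a connected bridgeless diagram has modulus at
most $mA^{6r}2^{3r}(2\rho)^r/q!$. This proves (a) for $r\ge1$. The case $r=0$ holds
because the eigenvalues of $H^{-1/2}(\nabla^2F)H^{-1/2}$ are within $\frac12$
of~$1$. If $m=1$, then $\abs{F^{(p)}}\le HA^pp!$ and $\abs\Sigma\le2/H$, with
$1/H\le\rho$. The same bound then holds for every diagram, which proves~(d).

For (c) with $r=0$, the derivative is half the trace of $\Sigma\nabla^2U$. For
$r\ge1$, differentiating a diagram gives at most $5r$ terms. In each of them,
either one node carries a derivative of $U$ in place of $F$, or one line is
subdivided by a node carrying $\nabla^2U$. Apply Lemma~\ref{l:ears} with that node
as $o$, and use~\eqref{count}.

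For (b), differentiate twice in a real direction $\vv$. Each differentiation
attaches a copy of $\vv$ either to a node or to a new node subdividing a line. Each
diagram gives $O(r^2)$ terms, and in each term the product of the factorials of the
degrees has grown by a factor $O(r^2)$. For $r=0$ there are two terms, namely
cycles of lengths one and two with two copies of $\vv$ attached. Now write
$\vv\vv\T=\Sigma Z\Sigma$, where $Z=(\nabla^2F)\vv\vv\T(\nabla^2F)$ satisfies
$\norm Z_{H,1}\le\frac94\norm\vv_H^2$. This replaces the two copies of $\vv$ by a
path through a new node $o$ carrying $Z$. The result is connected and bridgeless,
of order $r+1$. Lemma~\ref{l:ears} and~\eqref{count} give
$\abs{\vv\T\nabla^2\psi_r[F]\vv}\le\frac12C_\delta\rho\eps_r\norm\vv_H^2$ for large
$C_\delta$. Taking real and imaginary parts proves~(b).
\end{proof}

\subsection{Identities between expansions}

In this subsection, implied constants may depend on all the data except $t$, since
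we only compare Taylor coefficients. We quote two standard facts; see
\cite[Section~3]{Etingof}, and also~\cite{JKM} for the second.

\begin{lemma}\label{l:laplace}
Let $F$ be real-analytic near $\zz_0\in\R^m$, with $\nabla F(\zz_0)=\zero$ and
$\nabla^2F(\zz_0)$ positive-definite. Each of the following quantities equals
\[
 F(\zz_0)+\sum_{r<K}t^{r+1}\omega_r[F](\zz_0)+O(\abs t^{K+1}),
\]
locally uniformly in any parameters on which $F$ depends analytically.
\begin{itemize}\itemsep=0pt
\item[(a)] $t\log\bigl((4\pi^2\abs t)^{-m/2}\int e^{F(\zz)/t}\,d\zz\bigr)$ as $t\to0$
from below, where the integral is over a small real neighbourhood of $\zz_0$.
\item[(b)] The value of\/ $\Gamma_K^t[F]$ at its stationary point near $\zz_0$, as
$t\to0$.
\end{itemize}
\end{lemma}

Part (a) is Laplace's method. Part (b) reflects the fact that the bridges of a
connected diagram join its bridgeless pieces into a tree, and that a sum over trees
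is a stationary value.

\begin{lemma}\label{l:fubini}
Let $F(\xx,y)$ be real-analytic near $(\xx_0,y_0)\in\R^{m-1}\times\R$, with
positive-definite Hessian and $\partial_yF(\xx_0,y_0)=0$. For $(t,\xx)$ near
$(0,\xx_0)$, let $y=\zeta(t,\xx)$ be the solution near $y_0$ of
$\partial_y\Gamma_K^t[F](\xx,y)=0$. Suppose that $F_t(\xx)$ is real-analytic in
$(t,\xx)$ and that
\[
 F_t(\xx)=F(\xx,\zeta(0,\xx))+\sum_{r<K}t^{r+1}\omega_r[F(\xx,\cdot)](\zeta(0,\xx))+O(\abs t^{K+1}).
\]
Then $\Gamma^t_K[F](\xx,\zeta(t,\xx))=\Gamma_K^t[F_t](\xx)+O(\abs t^{K+1})$ for $\xx$
near $\xx_0$.
\end{lemma}
\begin{proof}
For $m=1$ this is Lemma~\ref{l:laplace}(b), so let $m\ge2$. Put
$A_t(\xx):=\Gamma^t_K[F](\xx,\zeta(t,\xx))$ and $B_t(\xx):=\Gamma_K^t[F_t](\xx)$.
Then $A_0=B_0=F_0$, which has positive-definite Hessian. Suppose that
$A_t-B_t=t^jD+O(\abs t^{j+1})$ for some function $D$ and some $1\le j\le K$. It is
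enough to show that $D(\xx_1)=0$ for every $\xx_1$ near $\xx_0$.

Subtracting a linear function of $\xx$ from $F$ and $F_t$ subtracts it from both
$A_t$ and $B_t$. We may therefore assume that $\nabla F_0(\xx_1)=\zero$. Then
$(\xx_1,\zeta(0,\xx_1))$ is a stationary point of $F$. Consider the quantity in
Lemma~\ref{l:laplace}(a) for a small box around this point. By that lemma, it equals
the stationary value of $A_t$ near $\xx_1$, up to $O(\abs t^{K+1})$.

Alternatively, integrate over $y$ first. By Lemma~\ref{l:laplace}(a), this leaves
the same expression in dimension $m-1$, with $F_t+O(\abs t^{K+1})$ in place of $F$.
Apply Lemma~\ref{l:laplace} to $F_u$, with $u$ as a parameter, and put $u=t$. The
quantity thus also equals the stationary value of $B_t$ near $\xx_1$, up to
$O(\abs t^{K+1})$. The two stationary values differ by
$t^jD(\xx_1)+O(\abs t^{j+1})$, so $D(\xx_1)=0$.
\end{proof}

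\end{document}
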